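\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\W}{\mathcal{W}}
\newcommand{\cut}[1]{\lVert #1\rVert_{\Box}}
\newcommand{\tG}{\tilde{\Gamma}}

\title[Linear embeddings and continuity]{Linear embeddings of graph limits: a short proof of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graphon that increases towards the diagonal produces random graphs whose vertices lie on a line and prefer short edges. To recognize such graphs, Chuangpishit, Ghandehari, Hurshman, Janssen and Kalyaniwalla introduced a graph parameter $\Gamma^*$ and a graphon parameter $\tG$. Their main theorem says that $\tG$ is continuous in the cut-distance. As a consequence, $\Gamma^*(G_n)\to\tG(w)$ whenever a growing graph sequence $\{G_n\}$ converges to $w$.

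We give a short proof, in the form $|\tG(w_1)-\tG(w_2)|\le 4\sqrt{\delta_\Box(w_1,w_2)}$. It rests on one observation: if a $1$-Lipschitz function starts at $0$ and reaches height $M$, then the area under its absolute value is at least $M^2/2$.
\end{abstract}

\maketitle

\section{Introduction}

Place $n$ points at random in $[0,1]$, and join the points $x$ and $y$ with probability $w(x,y)$, independently for each pair. Suppose that this probability can only drop when one point moves away from the other. The function $w$ is then called \emph{diagonally increasing}, or \emph{Robinson}, and the random graph is said to have a \emph{linear embedding}. One would like to detect this structure from the graph alone, without knowing the positions of the points.

For this purpose, Chuangpishit, Ghandehari, Hurshman, Janssen and Kalyaniwalla \cite{CGHJK} defined a parameter $\Gamma^*$ of graphs and an analogue $\Gamma$ for functions. Since $\Gamma$ can differ between two functions that represent the same graph limit, they also considered its infimum $\tG$ over all representatives. Their main result \cite[Theorem 6.4]{CGHJK} is the continuity of $\tG$ in the cut-distance. From it they deduced that $\Gamma^*(G_n)\to\tG(w)$ for every growing graph sequence with limit $w$ \cite[Corollary 6.5]{CGHJK}. We reprove both statements in full (Theorem \ref{thm:main} and Corollary \ref{cor:graphs}).

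The difficulty is that $\Gamma$ involves integrals with a moving endpoint, while the cut-norm only controls integrals over rectangles. In \cite{CGHJK} this is handled in two stages. First, the cut-norm of the part of a function above the diagonal is estimated by dissecting that region into rectangles and small triangles, with a mesh chosen according to the norm. Then $\Gamma$ is reduced to this estimate by splitting it into three terms and freezing a variable, chosen by averaging, in two of them.

Our proof needs neither stage. We replace the moving endpoint by the worst possible one, so that each term of $\Gamma$ is dominated by a function $M$ of one variable. The observation in the abstract bounds $M^2$ by an average over \emph{fixed} endpoints, and the cut-norm controls these by definition (Lemma \ref{lem:max}). For two graphons at distance $\varepsilon$ in cut-norm, this bounds the difference of the $\Gamma$-values by $4\sqrt\varepsilon$, slightly better than the bound $2\varepsilon+4\sqrt\varepsilon$ of \cite[Lemma 6.2]{CGHJK}. The main theorem follows by taking two infima.

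The parameters of \cite{CGHJK} were modelled on those of Bollob\'as, Janson and Riordan \cite{BJR} for monotone graph limits. Ghandehari and Janssen \cite{GJ} later showed that a graphon with small $\Gamma$ is close to a diagonally increasing one. Mishura \cite{Mishura} proved that truncation to a triangle is unbounded in cut-norm. Ghandehari and Mishura \cite{GM} avoided the truncation by introducing a different parameter, which is Lipschitz. For the continuity of $\Gamma$ itself these three later papers refer to \cite{CGHJK}, and we know of no other proof.

Several of our ingredients are borrowed. The observation on Lipschitz functions is an elementary inequality of Landau's type \cite{Landau}. Bounding a maximal function through regularity in its parameter is a standard device in harmonic analysis, and the link between triangular truncation and maximal partial sums is classical \cite{KP}. The subadditivity of the positive part and the passage from $\Gamma$ to $\tG$ appear in \cite{CGHJK}, where the latter is carried out along sequences. Lemma \ref{lem:discrete} and the deduction of Corollary \ref{cor:graphs} are condensed from the same paper. Our contribution is the use of the maximal function in Lemmas \ref{lem:max} and \ref{lem:holder}.

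Section \ref{sec:prelim} fixes notation, and Section \ref{sec:param} recalls the parameters $\Gamma^*$ and $\Gamma$. Section \ref{sec:discrete} compares them on graphs, which is needed only for the corollary. The whole proof of the main theorem is in Section \ref{sec:cont}, and it uses no outside result.

\section{Preliminaries: graphons and the cut-distance}\label{sec:prelim}

We use the notation of \cite{CGHJK}; see \cite{Lovasz} for background. All sets are measurable, $\mu$ is Lebesgue measure, and $[a]_+=\max\{a,0\}$. Functions that agree almost everywhere are identified, so we may take them to be Borel.

Write $\W$ for the space of bounded symmetric measurable functions $[0,1]^2\to\mathbb R$. Its members with values in $[0,1]$ are the \emph{graphons}, and they form the set $\W_0$. Let $\Phi$ be the group of bijections of $[0,1]$ that preserve measure in both directions, and put $w^\phi(x,y)=w(\phi(x),\phi(y))$ for $\phi\in\Phi$. The \emph{cut-norm} and the \emph{cut-distance} are
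\[
\cut{w}=\sup_{S,T\subseteq[0,1]}\Bigl|\int_{S\times T}w(x,y)\,dx\,dy\Bigr|,
\qquad
\delta_\Box(w_1,w_2)=\inf_{\phi\in\Phi}\cut{w_1-w_2^\phi}.
\]
The cut-norm is invariant under $\Phi$, so $\delta_\Box$ is a pseudometric. We write $u\approx w$ when $\delta_\Box(u,w)=0$. In particular, $w^\phi\approx w$.

Let $G$ be a simple graph with a linear order $\prec$ on its vertices. Number the vertices $1,\dots,n$ in this order, and let $(a_{ij})$ be the adjacency matrix. Divide $[0,1]$ into consecutive intervals $I_1,\dots,I_n$ of length $1/n$. The graphon $w_G$ equals $a_{ij}$ on $I_i\times I_j$ for $i\ne j$, and equals $1$ on the blocks $I_i\times I_i$. These blocks have total area $1/n$, so their value does not affect limits.

A sequence $\{G_n\}$ \emph{converges} to $w\in\W_0$ if the homomorphism density of each fixed graph in $G_n$ tends to its density in $w$. Like \cite{CGHJK}, we use the following standard theorem to pass from graphons to graphs. It enters only in Corollary \ref{cor:graphs}.

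\begin{theorem}[\cite{BCLSV}; see also {\cite[Chapter 11]{Lovasz}}]\label{thm:label}
Let $u\in\W_0$, and let $\{G_n\}$ be graphs with $|V(G_n)|\to\infty$. Convergence of $\{G_n\}$ to $u$ is equivalent to $\delta_\Box(w_{G_n},u)\to0$. When it holds, the vertex orders can be chosen so that $\cut{w_{G_n}-u}\to0$.
\end{theorem}

\section{The parameters $\Gamma^*$ and $\Gamma$}\label{sec:param}

Both parameters add up the amounts by which a point has more neighbours in a test set than another point that lies nearer to that set.

\begin{definition}[\cite{CGHJK}]
For an ordered graph $(G,\prec)$ as above and $b\in[0,1]^n$, put
\[
g(b)=\frac1{n^3}\sum_{i<j}\biggl(\Bigl[\sum_{k<i}b_k(a_{kj}-a_{ki})\Bigr]_+
+\Bigl[\sum_{k>j}b_k(a_{ki}-a_{kj})\Bigr]_+\biggr).
\]
Then
\[
\Gamma^*(G,\prec)=\max_{b\in\{0,1\}^n}g(b),\qquad \Gamma^*(G)=\min_{\prec}\Gamma^*(G,\prec).
\]
\end{definition}

This is the original definition written with the adjacency matrix: a vector $b\in\{0,1\}^n$ is the indicator of the test set.

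\begin{definition}[\cite{CGHJK}]\label{def:Gamma}
For $w\in\W$ and $A\subseteq[0,1]$, put
\begin{align*}
\Gamma(w,A)={}&\iint_{y<z}\Bigl[\int_{A\cap[0,y]}\bigl(w(x,z)-w(x,y)\bigr)\,dx\Bigr]_+dy\,dz\\
&+\iint_{y<z}\Bigl[\int_{A\cap[z,1]}\bigl(w(x,y)-w(x,z)\bigr)\,dx\Bigr]_+dy\,dz,
\end{align*}
and let $\Gamma(w)=\sup_A\Gamma(w,A)$.
\end{definition}

It is shown in \cite{CGHJK} that $\Gamma^*$ vanishes exactly on unit interval graphs, and $\Gamma$ exactly on functions that are diagonally increasing almost everywhere. We will not need these facts.

\section{The two parameters nearly coincide on graphs}\label{sec:discrete}

The next lemma is the convexity argument of \cite[Section 5]{CGHJK}.

\begin{lemma}\label{lem:discrete}
If $(G,\prec)$ is an ordered graph on $n$ vertices, then
\[
|\Gamma^*(G,\prec)-\Gamma(w_G)|\le 1/n.
\]
\end{lemma}

\begin{proof}
Given $A$, set $b_k=n\mu(A\cap I_k)$. Every $b\in[0,1]^n$ arises in this way. Let $y<z$, with $y\in I_i$ and $z\in I_j$. If $i=j$, both inner integrals in $\Gamma(w_G,A)$ vanish. If $i<j$, deleting $I_i$ and $I_j$ from the ranges of integration changes each of them by at most $1/n$, and turns them into
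\[
\frac1n\sum_{k<i}b_k(a_{kj}-a_{ki})\qquad\text{and}\qquad\frac1n\sum_{k>j}b_k(a_{ki}-a_{kj}).
\]
The region $y<z$ has area $1/2$, so $|\Gamma(w_G,A)-g(b)|\le1/n$. Now take suprema. Since $g$ is convex, its maximum on $[0,1]^n$ is attained on $\{0,1\}^n$, and so equals $\Gamma^*(G,\prec)$.
\end{proof}

\section{Continuity of $\tG$}\label{sec:cont}

We begin with the maximal inequality.

\begin{lemma}\label{lem:max}
Let $v\in\W$ with $|v|\le1$, and let $A\subseteq[0,1]$. Put
\[
F(t,y)=\int_{A\cap[0,t]}v(x,y)\,dx,\qquad M(y)=\max_{0\le t\le1}|F(t,y)|.
\]
Then $\int_0^1M(y)\,dy\le2\sqrt{\cut v}$.
\end{lemma}

\begin{proof}
For fixed $y$, the function $t\mapsto|F(t,y)|$ is $1$-Lipschitz and vanishes at $0$. (By continuity, $M$ is a supremum over rational $t$, hence measurable.) If the maximum is attained at $t_0$, then $t_0\ge M(y)$, and $|F(t_0-s,y)|\ge M(y)-s$ for $0\le s\le M(y)$. Integrating over $s$ gives
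\[
\tfrac12M(y)^2\le\int_0^1|F(t,y)|\,dt.
\]
For fixed $t$, we have $\int_0^1|F(t,y)|\,dy\le2\cut v$, because the set of $y$ with $F(t,y)\ge0$ and its complement each contribute an integral of $\pm v$ over a product set. By the Cauchy--Schwarz inequality and Fubini's theorem,
\[
\Bigl(\int_0^1M\Bigr)^2\le\int_0^1M^2\le2\int_0^1\!\!\int_0^1|F(t,y)|\,dy\,dt\le4\cut v.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:holder}
For $w_1,w_2\in\W_0$, we have $|\Gamma(w_1)-\Gamma(w_2)|\le4\sqrt{\cut{w_1-w_2}}$.
\end{lemma}

\begin{proof}
Put $v=w_1-w_2$, so that $|v|\le1$, and fix $A$. With the notation of Lemma \ref{lem:max}, the first term of $\Gamma(v,A)$ is
\begin{align*}
\iint_{y<z}\bigl[F(y,z)-F(y,y)\bigr]_+\,dy\,dz
&\le\iint_{y<z}\bigl(M(z)+M(y)\bigr)\,dy\,dz\\
&=\int_0^1M\le2\sqrt{\cut v}.
\end{align*}
The second term obeys the same bound, since it equals the first term for the reflected function $v(1-x,1-y)$ and the reflected set $1-A$. As $[a+b]_+\le[a]_++[b]_+$, we obtain
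\[
\Gamma(w_1,A)\le\Gamma(w_2,A)+\Gamma(v,A)\le\Gamma(w_2)+4\sqrt{\cut v}.
\]
Take the supremum over $A$, and exchange the roles of $w_1$ and $w_2$.
\end{proof}

We now remove the dependence on the representative of a graph limit.

\begin{definition}[\cite{CGHJK}]
For $w\in\W_0$, let $\tG(w)=\inf\{\Gamma(u):u\in\W_0,\ u\approx w\}$.
\end{definition}

Allowing $u\in\W$ here makes no difference. Indeed, $u\approx w$ forces $0\le\int_{S\times T}u\le\mu(S)\mu(T)$ for all $S$ and $T$, so $0\le u\le1$ almost everywhere.

\begin{theorem}\label{thm:main}
For all $w_1,w_2\in\W_0$,
\[
|\tG(w_1)-\tG(w_2)|\le4\sqrt{\delta_\Box(w_1,w_2)}.
\]
In particular, if graphons $w_n$ converge to $w\in\W_0$ in the cut-distance, then $\tG(w_n)\to\tG(w)$.
\end{theorem}

\begin{proof}
For every graphon $u\approx w_1$ and every $\phi\in\Phi$, Lemma \ref{lem:holder} gives
\[
\tG(w_2)\le\Gamma(w_2^\phi)\le\Gamma(u)+4\sqrt{\cut{u-w_2^\phi}}.
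\]
The infimum of $\cut{u-w_2^\phi}$ over $\phi$ is $\delta_\Box(u,w_2)=\delta_\Box(w_1,w_2)$. Taking the infimum over $u$ as well, we get $\tG(w_2)\le\tG(w_1)+4\sqrt{\delta_\Box(w_1,w_2)}$. The claim follows by symmetry.
\end{proof}

\begin{corollary}\label{cor:graphs}
If $\{G_n\}$ converges to $w\in\W_0$ and $|V(G_n)|\to\infty$, then $\Gamma^*(G_n)\to\tG(w)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:label}, $\delta_\Box(w_{G_n},w)\to0$. First give each $G_n$ an order that attains $\Gamma^*(G_n)$. Lemma \ref{lem:discrete} and Theorem \ref{thm:main} yield
\[
\Gamma^*(G_n)\ge\Gamma(w_{G_n})-o(1)\ge\tG(w_{G_n})-o(1)=\tG(w)-o(1).
\]
Next take any graphon $u\approx w$. Then $\delta_\Box(w_{G_n},u)\to0$, so Theorem \ref{thm:label} provides orders with $\cut{w_{G_n}-u}\to0$. For these orders, Lemmas \ref{lem:discrete} and \ref{lem:holder} yield
\[
\Gamma^*(G_n)\le\Gamma(w_{G_n})+o(1)=\Gamma(u)+o(1).
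\]
Taking the infimum over $u$ gives $\limsup_n\Gamma^*(G_n)\le\tG(w)$.
\end{proof}

Thus $\lim_n\Gamma^*(G_n)$ exists, and is approximated arbitrarily well by values $\Gamma(w^*)$ with $w^*$ at cut-distance zero from $w$. Combined with the result of Ghandehari and Janssen \cite{GJ}, the corollary shows that this limit is zero exactly when $w$ is equivalent to a diagonally increasing graphon.

\end{document}
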